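# Exact low temperature specific heat of an incommensurate Peierls chain with substitutional and strong pinning impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the incommensurate Peierls chain with substitutional and strong pinning impurities in the weak coupling limit, for any impurity strengths and any number of impurities per soliton width. Each impurity acts on the spectrum as a random phase jump, and the integrated density of states is given by an explicit continued fraction. We deduce the low temperature behavior for every position of the Fermi level in the gap. It is governed by $\alpha=\xi\sqrt{x^2-x_+x_-}+\eta$, where $\xi$ is the bound state width, $x$ is the total impurity concentration, $x_\pm$ are the concentrations of resonant impurities, and $\eta=0$, $1/2$ or $1$. For $\alpha<1$ we obtain $C_v\sim T^\alpha$ and $\chi\sim T^{\alpha-1}$. For $\alpha>1$ the specific heat is linear. The estimate $\alpha=x\xi$ of Mélin, Biljaković and Lasjaunias holds only in a special case. Near half filling, reflectionless substitutional impurities coexisting with strong pinning impurities give $\alpha=\xi\sqrt{x_p(x_p+2x_s)}$.

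## I. Introduction

Below about 1 K the specific heat of charge and spin density waves contains two terms besides that of phonons. One is a slowly relaxing $T^{-2}$ term. The other is a power law $C_v\sim T^\alpha$, with $\alpha$ between 0.3 and 1.2 [1]. In o-TaS$_3$ the susceptibility follows $\chi\sim T^{\alpha-1}$, and Nb doping changes the amplitude of the specific heat power law but not its exponent [1,2].

Mélin, Biljaković and Lasjaunias [1,3] attributed this power law to states bound to substitutional impurities in an incommensurate Peierls chain. They found $\alpha=x\xi_0$, with $x$ the concentration and $\xi_0$ the width of a bound state. Their estimate places isolated levels at midgap and treats neighboring pairs as independent. It also leaves out the strong pinning impurities, although they conclude that both kinds are present. Pair estimates can fail: in the dimerized chain the exact solution has a Dyson singularity instead of a power law [4,5].

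Exact densities of states are known for Peierls chains with Gaussian white noise [6–8] and for special two-band models [9]. For a Schrödinger particle among δ-wells, the impurity band has a power law singularity with an exponent proportional to the concentration [9–11]. Texier and Hagendorf [12] and Le Doussal [13] found that dilute absorbers turn the Dyson singularity of the Sinai problem into a power law, with an exponent proportional to the square root of their density. We know of no solution of the incommensurate chain with backscattering impurities of finite strength.

Here we solve this problem, with no expansion in $x\xi_0$ or in the impurity strengths. More specifically, we obtain:

1. the integrated density of states at all energies, for any mixture of the two kinds of impurities;
2. the exact low temperature exponent and a formula for the amplitude, for any Fermi level in the gap;
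3. a positive lower bound on the density of states, which excludes specific heat exponents above one.

We do not discuss the classical $T^{-2}$ term.

Section II reduces the chain to a phase equation and solves it. Section III treats the low temperature behavior, and Section IV gives our conclusions. The asymptotic estimates are proved in the Appendix.

## II. Incommensurate chain (substitutional and strong pinning impurities)

### A. Hamiltonian

We use the quantum model of Ref. [1], with $\hbar=k_B=1$ and unit lattice spacing:

$$H=-\sum_n t_n\,(c^+_{n+1}c_n+c^+_nc_{n+1})-\sum_nV_n\,c^+_nc_n,\qquad t_n=t+\epsilon\cos(2kn+\theta).\tag{1}$$

The fermions describe either the charge sector or an XX magnet. In the second case the chemical potential $\mu$ is the magnetic field, and the compressibility $\chi$ is the spin susceptibility.

A strong pinning impurity is a site with $V_n=V\neq0$. A substitutional impurity removes a site and joins its two neighbors by a hopping $t'>0$. There are finitely many species $j$, each with a fixed value of $V/t$ or $t'/t$. Each site independently hosts species $j$ with probability $x_j$, and $x=\sum_jx_j$.

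The modulation opens a gap of half-width $\Delta=\epsilon$ around $-2t\cos k$. We put $v=2t\sin k$ and $\xi_0=v/\Delta$. The incommensurate weak coupling limit is

$$\frac\epsilon t\to0,\qquad x_j\xi_0\ \text{fixed},\qquad k\to k_F\in(0,\pi),\qquad \frac{t\,|\sin lk|}{\epsilon}\to\infty\quad(l=1,2,\dots).\tag{2}$$

This includes a fixed irrational $k/\pi$. It also includes the nearly half-filled chain, $\epsilon/t\ll|k-\pi/2|\ll1$. Adjacent impurities have density $O(x^2)$ and play no role. We write $\lambda=x\xi_0$.

Let $\mathcal N$ be the number of levels below a given energy per site, averaged over the impurities and over $\theta$. We calculate

$$N(E)=\lim\ \xi_0\left[\mathcal N(-2t\cos k+E\Delta)-k/\pi\right].\tag{3}$$

### B. No impurity: phase equation

Let $f_n$ be a real solution at the energy in Eq. (3), and set $D_n=t_nf_{n+1}-e^{-ik}tf_n$. Then $\operatorname{Im}D_n=tf_n\sin k$. The step from $D_{n-1}$ to $D_n$ consists of a bond map, a multiplication by $e^{ik}$, and a site map. Both maps have the form $D\mapsto aD+b\bar D$, with $|a|^2-|b|^2=1$:

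$$\begin{aligned}\text{bond with hopping }te^h:&\quad a=\cosh h+i\sinh h\cot k,&b&=-ie^{-ik}\sinh h/\sin k,\\ \text{site }n:&\quad a=1+i(V_n+E\Delta)/v,&b&=-i(V_n+E\Delta)/v.\end{aligned}\tag{4}$$

Each map preserves the sign of $\operatorname{Im}D$. It increases $\arg D$ by $\arg a+\arg(1+b\bar D/aD)$, with principal values.

Define $\psi_n=2\arg D_n-(2n-1)k-\theta$. By the oscillation theorem, a segment of $n$ sites has $kn/\pi+(\psi_n-\psi_0)/2\pi+O(1)$ levels below the given energy.

Away from impurities, with $\Theta=2kn+\theta$, the increment of $\psi$ due to site $n$ and bond $n$ is

$$\frac2{\xi_0}\Big\{E[1-\cos(\psi+\Theta-k)]+2\cos\Theta\,[\cos k-\cos(\psi+\Theta)]\Big\}+O(\epsilon^2/t^2).$$

Sum the harmonics $e^{\pm i\Theta}$ and $e^{\pm2i\Theta}$ by parts. Over a distance of order $\xi_0$ they contribute $O(\epsilon/t|\sin2k|)$, which vanishes in the limit (2). With $y=n/\xi_0$, the phase therefore converges to a solution of

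$$d\psi/dy=2(E-\cos\psi).\tag{5}$$

Inside the gap we write $E=\cos\phi$, with $0<\phi<\pi$. The fixed point $\psi=-\phi$ is attractive and corresponds to the growing solution. The fixed point $\psi=\phi$ is repulsive and corresponds to the decaying solution, whose decay length is $\xi=\xi_0/\sin\phi$.

### C. One impurity: phase jump

By Eq. (4), an impurity at site $n$ shifts $\psi$ by

$$J=J_0+2\arg(1+re^{i\nu}),\qquad \nu=-\psi-2kn+\text{const},\tag{6}$$

where $r=|b/a|<1$ is its reflection amplitude. For a strong pinning impurity,

$$J_0=2\arctan\frac Vv,\qquad r=\frac{|V|}{\sqrt{v^2+V^2}}.\tag{7}$$

A substitutional impurity with $t'=te^h$ also removes one multiplication by $e^{ik}$, so that

$$J_0=-2k+2\arctan(\tanh h\cot k),\qquad r=\frac{|\sinh h|}{\sqrt{\sin^2k+\sinh^2h}}.\tag{8}$$

We call an impurity *transparent* if $r=0$. An isolated impurity binds a state at $E=\cos\phi$ when it sends $-\phi$ to $\phi$, that is, when $J\equiv2\phi$ modulo $2\pi$. For $r>0$ this level depends on the local phase of the density wave, as is well known [14].

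### D. A finite concentration of impurities

The distances $R$ between successive impurities are independent geometric variables. For real $u$ and integer $l$,

$$\langle e^{(iu/\xi_0+2ilk)R}\rangle=\frac{x}{e^{-iu/\xi_0-2ilk}-1+x}.$$

In the limit (2) this tends to $\lambda/(\lambda-iu)$ for $l=0$, and to zero for $l\ne0$. The impurities thus become a Poisson process of density $\lambda$. Their phases $2kn$ become independent, uniform, and independent of the rescaled positions.

It follows that $\nu$ in Eq. (6) is uniform, whatever the value of $\psi$ before the impurity. **The jumps $J$ are therefore independent, identically distributed, and independent of the positions.** For the density of states, a backscattering impurity of any strength is equivalent to a random forward scattering phase. This extends the known additivity of forward and backward white noise in incommensurate chains [7].

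To find the law of $J$, put $\beta=\arg(1+re^{i\nu})$ and $\nu'=\nu-\beta$. Then $\sin\beta=r\sin\nu'$ and $d\nu=d\nu'+d\beta$. The term $d\beta$ integrates to zero against any function of $\beta$. Hence $J$ has the law of $J_0+2\arcsin(r\sin\nu')$, with $\nu'$ uniform.

For $r>0$ this law fills the interval between the two *edges* $J_0\pm\gamma$, where $\gamma=2\arcsin r$. The Mehler–Dirichlet integral for the Legendre polynomials $P_n$ gives

$$g_n\equiv\langle e^{inJ}\rangle=\sum_j\frac{x_j}x\,e^{inJ_{0,j}}\,\frac{P_n(\cos\gamma_j)+P_{n-1}(\cos\gamma_j)}2.\tag{9}$$

By stationary phase,

$$g_n=\sum_\Omega\left[p(\Omega)+q(\Omega)n^{-1/2}\right]e^{in\Omega}+O(n^{-3/2}),\tag{10}$$

with finitely many $\Omega$ modulo $2\pi$. Here $p(\Omega)$ is the fraction of impurities that are transparent with $J_0\equiv\Omega$. An edge $J_{0,j}\pm\gamma_j\equiv\Omega$ contributes $(x_j/2x)\sqrt{\cot(\gamma_j/2)/\pi}\;e^{\mp i\pi/4}$ to $q(\Omega)$. These contributions cannot cancel.

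Everything below holds for any finite list of species $(x_j,J_{0,j},r_j)$ with $p(0)=0$, so it also covers phase solitons of arbitrary angle. We exclude only the case in which *all* jumps equal $\pi$ modulo $2\pi$. That is the model solved in Refs. [4,5].

### E. Density of states

Let $\Pi_E$ be a stationary law of the phase on the circle, and let $m_n=\langle e^{in\psi}\rangle$ be its moments. Cut the chain into segments of length $L\xi_0$. Each cut changes the number of levels by $O(1)$, and so does a change of the initial phase.

On each segment the total phase converges in law. It also converges in mean, because it is bounded by a constant times $L$ plus a constant times the number of impurities. Letting $L\to\infty$ gives

$$N(E)=\frac{E-\operatorname{Re}m_1}\pi+\frac{\lambda\langle J\rangle}{2\pi},\qquad\langle J\rangle=\sum_j\frac{x_j}xJ_{0,j}.\tag{11}$$

Stationarity of $e^{in\psi}$ under the flow (5) and the jumps reads

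$$m_{n+1}+m_{n-1}=(2E+w_n)\,m_n,\qquad w_n=\frac{i\lambda(1-g_n)}n,\qquad m_0=1.\tag{12}$$

Recurrences of this type are familiar for white noise [8]. The solution is $m_1=\lim_nm_1^{(n)}$, where

$$m_1^{(n)}=\cfrac1{2E+w_1-\cfrac1{2E+w_2-\cdots\cfrac1{2E+w_n+i}}}\;.\tag{13}$$

To prove convergence, let $u_n$ solve the recurrence with $u_0=0$ and $u_1=1$. Then

$$S_n\equiv\operatorname{Im}(u_{n+1}\bar u_n)=\sum_{l\le n}\operatorname{Im}w_l\,|u_l|^2\ \ge\ S_1=\operatorname{Im}w_1>0.$$

The truncation (13) imposes the value $-i$ on the ratio of terms $n+1$ and $n$. Since $|m_n|\le1$ and $|u_{n+1}+iu_n|^2\ge4S_n$,

$$|m_1^{(n)}-m_1|=\left|\frac{m_{n+1}+im_n}{u_{n+1}+iu_n}\right|\le S_n^{-1/2}.$$

Using $|u_lu_{l+1}|\ge S_1$ and the Cauchy–Schwarz inequality,

$$\frac{S_{n+1}}{S_1}\ge\sum_{l\le n}\sqrt{\operatorname{Im}w_l\operatorname{Im}w_{l+1}}\ge\lambda\sum_{l\le n}\frac{\big\langle\,|\cos\frac J2-\cos(l+\frac12)J|\,\big\rangle}{l+1}.$$

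For each $J\not\equiv0,\pi$ the last series diverges, so its average diverges too. Thus Eq. (13) converges uniformly in $E$. It also follows that $\Pi_E$ is unique, that each $m_n$ is continuous in $E$, and that $\sum_n\operatorname{Im}w_n=\infty$.

Equations (9), (11) and (13) give the integrated density of states at all energies.

## III. Low temperature specific heat

### A. Exponent

We measure $T$ and $\mu$ in units of $\Delta$, with $\mu$ counted from midgap. Let $M(\omega)=N(\mu+\omega)-N(\mu-\omega)$. Per length $\xi_0$ and at fixed $\mu$,

$$C_v=\int_0^\infty\frac{(\omega/T)^2\,dM(\omega)}{4\cosh^2(\omega/2T)},\qquad\chi=\int_0^\infty\frac{dM(\omega)}{4T\cosh^2(\omega/2T)}.\tag{14}$$

These are the limits of the lattice quantities. Indeed, the modulation has norm at most $2\epsilon$ and each impurity has bounded rank. The expression in Eq. (3) is therefore uniformly $O(1+|E|)$, and dominated convergence applies.

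Fix $\mu=\cos\phi_0$ in the gap, and put $\xi=\xi_0/\sin\phi_0$. Write $p_\pm=p(\pm2\phi_0)$, $q_\pm=q(\pm2\phi_0)$ and $x_\pm=xp_\pm$. Thus $x_+$ is the concentration of transparent impurities with a level at $\mu$, and $x_-$ is that of transparent impurities with the opposite jump. Define

$$\boxed{\ \alpha=\xi\sqrt{x^2-x_+x_-}+\eta\ }\qquad\eta=\begin{cases}0&\text{if }x_+>0,\\ 1/2&\text{if }x_+=0\text{ and }2\phi_0\text{ is an edge},\\ 1&\text{otherwise.}\end{cases}\tag{15}$$

We prove the following statements for $\omega\to0$ and $T\to0$.

**(a)** If $\alpha<1$, then $M(\omega)\simeq M_0\omega^\alpha$, with $M_0>0$ given by Eq. (24). Consequently

$$C_v\simeq\alpha M_0I(\alpha+1)\,T^\alpha,\qquad\chi\simeq\alpha M_0I(\alpha-1)\,T^{\alpha-1},\qquad I(u)=\int_0^\infty\frac{z^u\,dz}{4\cosh^2(z/2)}.\tag{16}$$

**(b)** If $\alpha>1$, the density of states $\rho=N'(\mu)$ exists and is positive. Then $C_v\simeq\pi^2\rho T/3$ and $\chi\to\rho$.

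**(c)** If $\alpha=1$, then $C_v$ lies between positive multiples of $T$ and of $T\ln(1/T)$.

The statements about $C_v$ and $\chi$ follow from those about $N$ by integrating Eq. (14) by parts and rescaling.

### B. Derivation

By Eq. (10), $w_n$ is a complex oscillating potential that decays like $1/n$. The singular energies are its Wigner–von Neumann resonances. For real potentials, such resonances were analyzed by Naboko and Simonov [15].

Put $s=x\xi/2$ and $\sigma=s\sqrt{1-p_+p_-}>0$, so that $\alpha=2\sigma+\eta$. Take $E=\cos\phi$ with $\phi=\phi_0+\delta/2$, and denote values at $\delta=0$ by a superscript 0. Define $A_n$ and $z_n$ by

$$m_l=A_n\left(e^{-il\phi}+z_ne^{il\phi}\right)\qquad\text{for }l=n-1,\ n.\tag{17}$$

The Appendix proves three estimates. First, uniformly for $n\le1/|\delta|$,

$$A_n=O(n^{-\sigma}),\qquad A_{n+1}-A_n=O(n^{-1-\sigma}),\qquad z_n=O(n^{-\eta}).\tag{18}$$

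Second, $A_\infty=\lim_nn^\sigma A_n^0$ exists and is not zero. If $\delta\to0$ with $n|\delta|\to\tau\in(0,1]$, then for some fixed $\beta>0$,

$$n^\sigma A_n=A_\infty\left[1+O(\tau^\beta)+o(1)\right].\tag{19}$$

Third, if $\alpha<1$,

$$n^\eta e^{in\delta}z_n=Y(in\delta)+O(n^{-1/2}+|\delta|),\qquad Y(\zeta)=Y(0)-K\zeta^\alpha+o(|\zeta|^\alpha),\tag{20}$$

with the nonzero constant

$$K=\frac{sp_+}{s+\sigma}\,\frac{\Gamma(1-\alpha)\Gamma(s+\sigma)}{\Gamma(\alpha)\Gamma(1+s-\sigma)}\quad(\eta=0),\qquad K=\frac{sq_+\Gamma(1-\alpha)}\alpha\quad(\eta=\tfrac12).\tag{21}$$

We now compare the two energies through the Wronskian $W_n=m_nm^0_{n-1}-m_{n-1}m_n^0$. Equations (12) and (17) give

$$\begin{aligned}m_1-m_1^0&=W_n-2(E-\mu)\sum_{l=1}^{n-1}m_lm_l^0,\\ W_n&=2i\sin\phi_0\,A_nA_n^0\left[e^{-in\delta/2}\big(e^{in\delta}z_n-z_n^0\big)+O(\delta)\right].\end{aligned}\tag{22}$$

By Eq. (18), $m_lm_l^0=A_lA_l^0e^{-il(\phi+\phi_0)}+O(l^{-\alpha})$. The first term can be summed by parts. For $l_1<n\le1/|\delta|$ we obtain

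$$\sum_{l=l_1}^nm_lm_l^0=O\Big(l_1^{-2\sigma}+\sum_{l=l_1}^nl^{-\alpha}\Big).\tag{23}$$

*Case $\alpha<1$.* Choose $n=\lfloor\tau/|\delta|\rfloor$. The sum in Eq. (22) then contributes $O(\tau^{1-\alpha}|\delta|^\alpha)$. Insert Eqs. (19) and (20) in $W_n$, and let first $\delta\to0$ and then $\tau\to0$. This gives

$$m_1-m_1^0=-2i\sin\phi_0\,KA_\infty^2\,(i\delta)^\alpha+o(|\delta|^\alpha).$$

Since $E-\mu\simeq-\tfrac12\delta\sin\phi_0$, Eq. (11) yields $M(\omega)=M_0\omega^\alpha+o(\omega^\alpha)$, with

$$M_0=\frac4\pi\,2^\alpha(\sin\phi_0)^{1-\alpha}\,\sin\frac{\pi\alpha}2\ \operatorname{Re}\big(KA_\infty^2\big).\tag{24}$$

The two sides of $\mu$ contribute to $M_0$ in proportion to $\pm\operatorname{Re}(iKA_\infty^2e^{\mp i\pi\alpha/2})$. Both contributions are nonnegative, because $N$ is nondecreasing. They cannot both vanish, because $KA_\infty^2\neq0$ and $0<\alpha<1$. Hence $M_0>0$.

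*Case $\alpha\ge1$.* Choose $n=\lfloor1/|\delta|\rfloor$, so that $W_n=O(|\delta|^\alpha)$. For $\alpha=1$, Eq. (23) gives $M(\omega)=O(\omega\ln(1/\omega))$. For $\alpha>1$ the tails in Eq. (23) are uniformly small, and each $m_l$ is continuous in $E$. Therefore

$$\rho=\frac1\pi\Big[1+2\operatorname{Re}\sum_{l\ge1}(m_l^0)^2\Big].\tag{25}$$

This is the Fourier form of a formula of Halperin [11]. Only the lower bounds in (b) and (c) remain to be proved.

### C. Absence of a pseudogap

Let $\Phi_y$ be the flow (5) at energy $\mu$. Going back to the last impurity shows that $\Pi_\mu$ is the law of $\Phi_y(\psi+J)$. Here $\psi$ has law $\Pi_\mu$, and $y$ is an independent exponential variable. The support of $\Pi_\mu$ is thus invariant under the flow and under the jumps.

A support contained in $\{\pm\phi_0\}$ would force $J\equiv\pi$, which is excluded. Flow invariance then makes the support a closed arc of positive length, possibly together with the isolated point $\phi_0$. No nontrivial rotation maps a proper arc into itself, so the support is the whole circle.

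In particular, $\psi+J$ falls in $(\phi_0/2,3\phi_0/4)$ with positive probability. Such points cross $\mathcal I=(-\phi_0/2,\phi_0/2)$ within a bounded distance and at bounded speed. Hence $\Pi_\mu\ge c\,d\psi$ on $\mathcal I$, for some $c>0$.

Now fix $E\ne\mu$ and let $n\to\infty$ in Eq. (22). We have $W_n\to0$, because $m_n^0\to0$ and $|m_n|\le1$. Abel's theorem gives

$$\frac{N(E)-N(\mu)}{E-\mu}=\frac1\pi\lim_{\varrho\uparrow1}\Big\langle1+2\sum_{l\ge1}\varrho^l\cos l(\psi+\psi^0)\Big\rangle\ \ge\ 2c\,\Pi_E(\mathcal I).$$

Here $\psi$ and $\psi^0$ are independent, with laws $\Pi_E$ and $\Pi_\mu$. The inequality holds because the averaged function is the nonnegative Poisson kernel.

The moments are continuous in the energy, so the probability of an open arc is lower semicontinuous. The lower bound is therefore positive and locally uniform. We conclude that $dN\ge c'dE$ on each compact subset of the gap, with $c'>0$. This completes the proof of (a), (b) and (c).

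### D. Substitutional or strong pinning disorder

For all but finitely many $\mu$ we have $\eta=1$. The specific heat is then linear at every concentration.

This applies to the hopping $t'=t/2$ used in Ref. [1]. For $k_F=\pi/2$, Eq. (8) gives $J_0=-\pi$ and $r=3/5$. The isolated levels fill the interval $|E|\le3/5$, and midgap is not an edge. In the limit (2) these impurities give $C_v\propto T$ at midgap, rather than $T^{x\xi_0}$.

The exponent of Ref. [1] is recovered for $t'=t$ and $k_F\neq\pi/2$. The level is then at $\mu=-\cos k_F$, and $x_-=0$. At this Fermi level $\alpha=x\xi$, with $\xi=2t/\epsilon$. This is the same type of exponent as for δ-wells [9–11]. The concentration $x$ counts all impurities, including the strong pinning ones.

Strong pinning impurities alone also produce a power law. By Eq. (7) they have an edge at $\mu=\operatorname{sgn}(V)\,(v^2-V^2)/(v^2+V^2)$. At this Fermi level $\alpha=\tfrac12+x\xi$.

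### E. Coexistence of the two kinds of disorder

Consider the nearly half-filled chain, $k_F=\pi/2$. Let it contain transparent substitutional impurities with concentration $x_s$, and strong pinning impurities with concentration $x_p>0$. The substitutional jump is $-\pi\equiv\pi$. At midgap we therefore have $x_+=x_-=x_s$, and

$$\alpha=\xi_0\sqrt{x_p\,(x_p+2x_s)}.\tag{26}$$

The exponent does not depend on the pinning strengths.

If $V$ and $-V$ are equally frequent, the Fermi level needs no tuning. In that case $g_n$ is real, and Eq. (13) shows that $\operatorname{Re}m_1$ is odd in $E$. Moreover $N(0)=-x_s\xi_0/2$, so each removed site takes away half a fermion. Keeping $k/\pi$ fermions per remaining site thus fixes $\mu=0$ at all temperatures.

For $x_p\ll x_s$ we find $\alpha\simeq\xi_0\sqrt{2x_px_s}$. This is the counterpart of the square root law of Refs. [12,13]. It vanishes as $x_p\to0$, in agreement with the Dyson singularity [4,5].

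For $x_s\ll x_p$ the exponent is close to $x_p\xi_0$, while the factor $K$ in the amplitude is proportional to $x_s$. This resembles the effect of Nb doping in o-TaS$_3$, although we have made no quantitative comparison.

## IV. Conclusions

We have replaced the pair estimate of Ref. [1] by an exact solution of the same Hamiltonian in the limit (2), with both kinds of impurities present. The anomalous laws $C_v\sim T^\alpha$ and $\chi\sim T^{\alpha-1}$ occur when the exponent (15) is below one. This requires the Fermi level to lie at the level of a transparent impurity, or at an edge of the levels of a reflecting one.

The ratio $C_v/T\chi$ then tends to $I(\alpha+1)/I(\alpha-1)$, which depends only on $\alpha$. Measured exponents above one cannot be asymptotic in-gap exponents of this model.

The limit (2) is taken before $T\to0$, so we do not describe the finer spectral structure at fixed $\epsilon/t$. As in the quantum model of Ref. [1], the lattice is frozen and the fermions do not interact. At $\alpha=1$ we have bounded the logarithmic factor but have not determined it.

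## Appendix: Large $n$ behavior of the moments

All estimates hold for $n$ large enough, with constants independent of small $\delta$. We write $s_\phi=\lambda/(2\sin\phi)=s+O(\delta)$.

### 1. Slow variables

Define $A_n$ and $B_n$ by $m_l=A_ne^{-il\phi}+B_ne^{il\phi}$ for $l=n-1,n$. Equation (12) becomes

$$A_{n+1}-A_n=-\frac{s_\phi}n(1-g_n)m_ne^{in\phi},\qquad B_{n+1}-B_n=\frac{s_\phi}n(1-g_n)m_ne^{-in\phi}.\tag{A1}$$

The flux $F_n=\operatorname{Im}(m_n\bar m_{n-1})=\sin\phi\,(|B_n|^2-|A_n|^2)$ obeys $F_{n+1}-F_n=\operatorname{Im}w_n|m_n|^2\ge0$. If some $F_n$ were positive, then $|m_l|\ge F_n$ for all $l\ge n$. Since $\sum\operatorname{Im}w_l=\infty$, the flux would diverge, contradicting $|F_l|\le1$.

Hence $|B_n|\le|A_n|$. Also $A_n\neq0$, because $m$ is not the zero solution. Thus $z_n=B_n/A_n$ satisfies $|z_n|\le1$, and

$$z_{n+1}-z_n=\frac{s_\phi}n(1-g_n)\big(e^{-2in\phi}+2z_n+e^{2in\phi}z_n^2\big)+O(n^{-2}),\tag{A2}$$

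$$\ln\frac{A_{n+1}}{A_n}=-\frac{s_\phi}n(1-g_n)\big(1+e^{2in\phi}z_n\big)+O(n^{-2}).\tag{A3}$$

### 2. Fast terms

We remove the oscillating terms in the manner of Harris and Lutz [16]. Insert Eq. (10) in Eq. (A2). Up to $O(n^{-2})$, the result is a finite sum of multiples of $n^{-1}e^{in\Omega}z_n^l$ and $n^{-3/2}e^{in\Omega}z_n^l$, with $l=0,1,2$.

Call a term fast if $\Omega\not\equiv0$ at $\delta=0$. Since $z_{n+1}-z_n=O(1/n)$, a fast term equals $e_{n+1}-e_n+O(n^{-2})$, where $e_n$ is that term divided by $e^{i\Omega}-1$. Subtracting all the $e_n$ from $z_n$ defines $\tilde z_n=z_n+O(1/n)$, which obeys

$$\tilde z_{n+1}-\tilde z_n=\frac{s_\phi}n\left[2\Big(1-\frac{q(0)}{\sqrt n}\Big)\tilde z_n-\Big(p_++\frac{q_+}{\sqrt n}\Big)e^{-in\delta}-\Big(p_-+\frac{q_-}{\sqrt n}\Big)e^{in\delta}\tilde z_n^2\right]+O(n^{-2}).\tag{A4}$$

The same operation on Eq. (A3) gives, with $e'_n=O(1/n)$,

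$$\ln\frac{A_{n+1}}{A_n}=-\frac{s_\phi}n\big(1-p_-e^{in\delta}z_n\big)+e'_{n+1}-e'_n+O(n^{-3/2}).\tag{A5}$$

### 3. Comparison estimate

Suppose that a bounded sequence obeys $d_{n+1}=(1+G_n/n)d_n+R_n/n$, with $\operatorname{Re}G_n\ge G>0$. Then

$$|d_n|\le G^{-1}\sup_{l\ge n}|R_l|.\tag{A6}$$

To see this, call the right side $d$. For $l\ge n$ we have $|d_l|-d\le(1+G/l)^{-1}(|d_{l+1}|-d)$. Iterating proves Eq. (A6), because the product of the factors tends to zero.

### 4. No transparent impurity at the Fermi level

Here $p_+=0$ and $\sigma=s$. Apply Eq. (A6) to $d_n=\tilde z_n$, including the quadratic term of Eq. (A4) in $G_n$. Since $|\tilde z_n|\le1+O(1/n)$, we have $\operatorname{Re}G_n\ge s/2$. Also $R_n=O(n^{-\eta})$. Hence $z_n=O(n^{-\eta})$.

For $\eta=1/2$ define

$$Y(\zeta)=sq_+\int_0^\infty\frac{e^{-\zeta u}\,du}{(1+u)^{1+\alpha}},\qquad Z(n)=n^{-1/2}e^{-in\delta}\,Y(in\delta).$$

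Then $nZ'=s(2Z-q_+n^{-1/2}e^{-in\delta})$ and $Z''=O(n^{-5/2}+|\delta|n^{-3/2})$. The difference $d_n=\tilde z_n-Z(n)$ satisfies the hypothesis of Eq. (A6), with $G_n=2s$ and $R_n=O(n^{-1}+|\delta|n^{-1/2})$.

For $\alpha<1$, the integral has the expansion $Y(\zeta)=(sq_+/\alpha)[1-\Gamma(1-\alpha)\zeta^\alpha+O(\zeta)]$. This proves Eqs. (20) and (21) for $\eta=1/2$.

### 5. Transparent impurities at the Fermi level

Let $U$ be Tricomi's confluent hypergeometric function, and define

$$Y(\zeta)=sp_+\,\frac{U(s+\sigma+1,\,1+2\sigma,\,\zeta)}{U(s+\sigma,\,1+2\sigma,\,\zeta)}.$$

We use the contiguous relations [17]

$$aU(a,b,\zeta)+\zeta U'(a,b,\zeta)=a(1+a-b)\,U(a+1,b,\zeta),$$

$$(a-b+\zeta)U(a,b,\zeta)-\zeta U'(a,b,\zeta)=U(a-1,b,\zeta).$$

Together with $s^2-\sigma^2=s^2p_+p_-$, they give

$$\zeta Y'=\zeta Y+s\,(2Y-p_+-p_-Y^2).\tag{A7}$$

On the imaginary axis, $Y\to0$ at infinity and $d|Y|/d\ln|\zeta|\ge s(2|Y|-p_+-p_-|Y|^2)$. The right side is positive for $z_*<|Y|\le1$, where $z_*=sp_+/(s+\sigma)<1$. Integrating inward from infinity shows that $Y$ has no pole on this axis and that $|Y|\le z_*$.

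At small argument, $U(a,1+2\sigma,\zeta)=[\Gamma(2\sigma)/\Gamma(a)]\,\zeta^{-2\sigma}[1+O(|\zeta|^\beta)]$ for $0<\beta<\min(1,2\sigma)$. For $2\sigma<1$ the next term is $\Gamma(-2\sigma)/\Gamma(a-2\sigma)$ [17]. Hence $Y=z_*+O(|\zeta|^\beta)$. For $\alpha<1$ we obtain the expansion of $Y$ in Eq. (20), with $K$ as in Eq. (21).

Put $Z(n)=e^{-in\delta}Y(in\delta)$. By Eq. (A7),

$$nZ'=s\,(2Z-p_+e^{-in\delta}-p_-e^{in\delta}Z^2),\qquad Z''=O(n^{-2}+|\delta|/n).$$

The difference $d_n=\tilde z_n-Z(n)$ then has $R_n=O(n^{-1/2}+|\delta|)$ and

$$G_n=s\left[2-p_-e^{in\delta}\big(\tilde z_n+Z(n)\big)\right],\qquad\operatorname{Re}G_n\ge s(1-z_*)/2.$$

Equation (A6) proves the first part of Eq. (20), for every value of $\alpha$.

### 6. Amplitude

We have $s(1-p_-z_*)=\sigma$, where $z_*=0$ if $p_+=0$. In all cases and for $n|\delta|\le1$, the estimates on $z_n$ therefore turn the first term of Eq. (A5) into

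$$-\frac1n\left[\sigma+O\big(n^{-1/2}+|\delta|+|n\delta|^\beta\big)\right].$$

Summing from $n_1$ to $n$ gives

$$n^\sigma A_n=n_1^\sigma A_{n_1}\,\exp O\big(n_1^{-1/2}+|\delta|\ln|1/\delta|+|n\delta|^\beta\big).$$

At $\delta=0$ this shows that $n^\sigma A_n^0$ has a nonzero limit $A_\infty$. For fixed $n_1$, the coefficient $A_{n_1}$ is continuous in $\delta$. Together with Eq. (A1), this proves Eq. (18). Letting $\delta\to0$ and then $n_1\to\infty$ proves Eq. (19).
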